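\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=2.5cm,right=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}

\title[A short proof of the Hanson-Wright inequality]{A short proof of the
Hanson-Wright inequality under convex concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Adamczak's dimension-free Hanson-Wright inequality
for random vectors with the convex concentration property. For a positive
semidefinite form, the main estimate is a union bound over three events. It
uses concentration of two functions only: the length of the gradient and the
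distance to a sublevel set of small probability. The form is neither truncated
nor extended, and both tails are obtained at once. The same argument proves
Adamczak's uniform inequality for suprema of quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a random vector in $\R^n$ whose coordinates are independent,
centered and sub-Gaussian with constant $K$. By the Hanson-Wright inequality,
for each $n\times n$ matrix $A$ and each $t>0$,
\begin{equation}\label{eq:classical}
\p(|X^TAX-\E X^TAX|\ge t)\le
2\exp\Big(-\frac1C\min\Big(\frac{t^2}{K^4\|A\|_{HS}^2},
\frac{t}{K^2\|A\|}\Big)\Big).
\end{equation}
Throughout, $C$ stands for a universal constant, $|\cdot|$ for the Euclidean
norm, and $\|A\|$, $\|A\|_{HS}$ for the operator and Hilbert-Schmidt norms.
The inequality originates in \cite{HW,Wright}. Modern proofs, which rely on
independence, can be found in \cite{RV,Ziemann}.

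Vu and Wang \cite{VW} replaced independence by concentration of convex
Lipschitz functions of $X$, at the cost of factors logarithmic in $n$.
Adamczak \cite{Ad} removed these factors. Assuming concentration of all
Lipschitz functions, he also proved a version for suprema of quadratic forms.
His proofs restrict the function, for each $t$, to a set on which its gradient
is bounded, extend it from there to a (convex) Lipschitz function on $\R^n$,
and transfer concentration back by comparing quantiles of the two functions.
The bounds of Bobkov, Nayar and Tetali \cite{BNT} for general convex functions
also rest on such an extension. Adamczak and Strzelecki \cite[Section 6]{AS}
complemented them with separate estimates for the upper and lower tails.
Klochkov and Zhivotovskiy \cite{KZ} gave a short proof of the uniform
inequality under the stronger assumption of a logarithmic Sobolev inequality.

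The aim of this note is to prove both theorems of \cite{Ad}, under their
original hypotheses, without the restriction, the extension or the transfer.
We measure the form $f(x)=x^TAx$ from a low quantile. Suppose that $A$ is
positive semidefinite and that $r$ is an $\varepsilon$-quantile of $f(X)$.
Then $f(X)\ge r$ with probability at least $1-\varepsilon$, so the lower tail
needs no further argument. The convex set $\{f\le r\}$ has probability at
least $\varepsilon$, so with probability at least $1-\varepsilon$ it contains
a point $y$ within distance $2K\sqrt{\log(2/\varepsilon)}$ of $X$. When both
events occur,
\[
0\le f(X)-r\le f(X)-f(y)\le 2|AX|\,|X-y|,
\]
and it only remains to bound $|AX|$, a convex Lipschitz function of $X$.

The ingredients are classical, and our contribution is to notice that together
they suffice. Starting from an $\varepsilon$-quantile and applying
concentration twice to the distance from the sublevel set is a device from
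random graph theory. It appears in {\L}uczak's work on the chromatic number
\cite{Luczak}; see also \cite[Chapter 7]{AlonSpencer}. Enlarging a small set
is likewise the usual way to deduce lower tails from Talagrand's inequality
\cite{Tal95}. Expanding a quadratic form around a nearby point of a good set
underlies the isoperimetric approach to chaos \cite{AG,LT,Tal96}. The reduction
to positive semidefinite matrices is as in \cite{VW,Ad}, and the estimates of
the gradient and of the covariance are as in \cite{Ad}.

\medskip

We state the two theorems in Section \ref{sec:main} and prove them in Section
\ref{sec:proofs}. The proofs do not use any result of the papers cited above.

\section{Main results}\label{sec:main}

We work with the same hypotheses as \cite{Ad}.

\begin{defi}[Concentration and convex concentration]
A random vector $X$ in $\R^n$ has the concentration property with constant
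$K>0$ if, whenever $\varphi\colon\R^n\to\R$ is $1$-Lipschitz, $\varphi(X)$ is
integrable and
\begin{equation}\label{eq:conc}
\p(|\varphi(X)-\E\varphi(X)|\ge Ks)\le 2e^{-s^2}\qquad\text{for all }s\ge0.
\end{equation}
If this is required only of convex $1$-Lipschitz functions, we speak of the
convex concentration property.
\end{defi}

In either case $|X|$ has finite moments of all orders, as one sees by taking
$\varphi=|\cdot|$. The main theorem is the following.

\begin{theorem}[Adamczak \cite{Ad}]\label{thm:HW}
Suppose that a centered random vector $X$ in $\R^n$ has the convex
concentration property with constant $K$. Then, for all $n\times n$ matrices
$A$ and all $t>0$,
\begin{align*}
\p(|X^TAX-\E X^TAX|\ge t)
&\le 2\exp\Big(-\frac1C\min\Big(\frac{t^2}{K^2\|A\|_{HS}^2\|\Cov(X)\|},
\frac{t}{K^2\|A\|}\Big)\Big)\\
&\le 2\exp\Big(-\frac1C\min\Big(\frac{t^2}{2K^4\|A\|_{HS}^2},
\frac{t}{K^2\|A\|}\Big)\Big).
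\end{align*}
\end{theorem}

The uniform version will follow from the same two lemmas.

\begin{theorem}[Adamczak \cite{Ad}]\label{thm:uniform}
Suppose that a centered random vector $X$ in $\R^n$ has the concentration
property with constant $K$. Given a nonempty bounded set $\cA$ of $n\times n$
matrices, put
\[
Z=\sup_{A\in\cA}\big(X^TAX-\E X^TAX\big),\qquad
\|X\|_\cA=\E\sup_{A\in\cA}|(A+A^T)X|.
\]
Then, for all $t>0$,
\[
\p(|Z-\E Z|\ge t)\le
2\exp\Big(-\frac1C\min\Big(\frac{t^2}{K^2\|X\|_\cA^2},
\frac{t}{K^2\sup_{A\in\cA}\|A\|}\Big)\Big).
\]
\end{theorem}

\noindent{\bf Remarks}

\smallskip\noindent 1.
If a denominator in either theorem vanishes, the random variable in question
is almost surely zero. We exclude this trivial case below.

\smallskip\noindent 2.
If all matrices in $\cA$ are positive semidefinite, the proof of Theorem
\ref{thm:uniform} applies \eqref{eq:conc} to convex functions only, so the
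convex concentration property is enough. We do not address the question,
raised in \cite{Ad}, of whether it is enough for every $\cA$.

\section{Proofs of the main results}\label{sec:proofs}

The first lemma contains the idea of the proof.

\begin{lemma}\label{le:near}
Let $f\colon\R^n\to\R$ be continuous. Assume that $X$ has the concentration
property with constant $K$, or that $f$ is convex and $X$ has the convex
concentration property with constant $K$. Then for every $s>0$ there is a
number $r$ such that, with probability at least $1-4e^{-s^2}$,
\begin{equation}\label{eq:near}
f(y)\le r\le f(X)\quad\text{for some $y\in\R^n$ with }|X-y|\le 2Ks.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\varepsilon=2e^{-s^2}<1$. Let $r$ be an
$\varepsilon$-quantile of $f(X)$, that is,
\[
\p(f(X)<r)\le\varepsilon\le\p(f(X)\le r).
\]
The set $U=\{f\le r\}$ is closed and nonempty. The function $d=\dist(\cdot,U)$
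is $1$-Lipschitz, and it is convex if $f$ is convex. Since $d$ vanishes on
$U$, \eqref{eq:conc} gives
\[
2e^{-s^2}\le\p(d(X)=0)\le 2\exp\big(-(\E d(X))^2/K^2\big).
\]
Hence $\E d(X)\le Ks$, and a second application of \eqref{eq:conc} gives
$\p(d(X)>2Ks)\le\varepsilon$. Thus, with probability at least
$1-2\varepsilon$, both $f(X)\ge r$ and $d(X)\le2Ks$. On this event, let $y$ be
a point of $U$ nearest to $X$.
\end{proof}

The second lemma is the routine passage from concentration on an interval to
concentration around the mean.

\begin{lemma}\label{le:mean}
Let $Z$ be an integrable random variable and let $a,b>0$. Assume that for
every $s>0$ some deterministic interval of length at most $as+bs^2$ contains
$Z$ with probability at least $1-12e^{-s^2}$. Then, for all $t>0$,
\[
\p(|Z-\E Z|\ge t)\le
2\exp\Big(-\frac1{600}\min\Big(\frac{t^2}{a^2},\frac tb\Big)\Big).
\]
\end{lemma}

\begin{proof}
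Take an independent copy $Z'$ of $Z$ and define $\xi\ge0$ by
$|Z-Z'|=a\xi+b\xi^2$. If $\xi>s$, then $Z$ or $Z'$ lies outside the interval
corresponding to $s$, so $\p(\xi>s)\le24e^{-s^2}$. Integrating, we get
$\E\xi^{2p}\le24\,\Gamma(p+1)\le(24p)^p$ for $p\ge1$. By the inequalities of
Jensen and Minkowski,
\[
\|Z-\E Z\|_{L_p}\le\|Z-Z'\|_{L_p}\le 5a\sqrt p+24bp.
\]
Now let $p=\frac1{400}\min(t^2/a^2,t/b)$. If $p\ge1$, the right-hand side is
at most $t/2$, and Markov's inequality gives $\p(|Z-\E Z|\ge t)\le2^{-p}$. If
$p<1$, then $2^{1-p}>1$. In both cases the probability is at most
$2^{1-p}\le2e^{-2p/3}$.
\end{proof}

Both theorems now follow from the identity
\begin{equation}\label{eq:identity}
x^TAx-y^TAy=\langle(A+A^T)x,\,x-y\rangle-(x-y)^TA(x-y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:HW}]
Write $\Sigma=\Cov(X)$ and fix $s>0$. Suppose first that $A$ is symmetric and
positive semidefinite. Then $f(x)=x^TAx$ is convex; let $r$ be given by Lemma
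\ref{le:near}. The function $x\mapsto|Ax|$ is convex and $\|A\|$-Lipschitz,
and
\[
(\E|AX|)^2\le\E|AX|^2=\tr(A\Sigma A)\le\|A\|_{HS}^2\|\Sigma\|.
\]
So, by \eqref{eq:conc}, with probability at least $1-6e^{-s^2}$ we have both
\eqref{eq:near} and $|AX|\le\|A\|_{HS}\|\Sigma\|^{1/2}+K\|A\|s$. On this event
\eqref{eq:identity} yields
\[
0\le f(X)-r\le f(X)-f(y)\le2|AX|\,|X-y|
\le4K\|A\|_{HS}\|\Sigma\|^{1/2}s+4K^2\|A\|s^2.
\]

For a general $A$, let $A_+$ and $A_-$ be the positive and negative parts of
the symmetric matrix $\frac12(A+A^T)$. They are positive semidefinite, their
operator and Hilbert-Schmidt norms do not exceed those of $A$, and
$X^TAX=X^TA_+X-X^TA_-X$. Applying the last display to $A_+$ and to $A_-$, we
see that with probability at least $1-12e^{-s^2}$ the variable $X^TAX$ lies in
a deterministic interval of length at most $as+bs^2$, where
\[
a=8K\|A\|_{HS}\|\Sigma\|^{1/2},\qquad b=8K^2\|A\|.
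\]
Lemma \ref{le:mean} gives the first inequality of the theorem. The second
holds because $\|\Sigma\|\le2K^2$. Indeed, for a unit vector $u$,
\eqref{eq:conc} applied to $\langle u,\cdot\rangle$ gives
\[
u^T\Sigma u=\int_0^\infty\p(\langle u,X\rangle^2\ge v)\,dv
\le\int_0^\infty2e^{-v/K^2}\,dv=2K^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put $\beta=\sup_{A\in\cA}\|A\|$ and
\[
f(x)=\sup_{A\in\cA}\big(x^TAx-\E X^TAX\big),\qquad
h(x)=\sup_{A\in\cA}|(A+A^T)x|.
\]
Since $|f(x)|\le\beta(|x|^2+\E|X|^2)$, the variable $Z=f(X)$ is integrable.
The function $h$ is convex and $2\beta$-Lipschitz, and $\E h(X)=\|X\|_\cA$. By
\eqref{eq:identity},
\[
f(x)-f(y)\le h(x)|x-y|+\beta|x-y|^2\qquad\text{for all }x,y\in\R^n.
\]
In particular, $f$ is continuous. Fix $s>0$ and let $r$ be given by Lemma
\ref{le:near}. With probability at least $1-6e^{-s^2}$ we have both
\eqref{eq:near} and $h(X)\le\|X\|_\cA+2\beta Ks$, and then
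\[
0\le Z-r\le f(X)-f(y)\le2Ks\,h(X)+4\beta K^2s^2
\le2K\|X\|_\cA\,s+8K^2\beta s^2.
\]
It remains to apply Lemma \ref{le:mean} with $a=2K\|X\|_\cA$ and
$b=8K^2\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad}
R.~Adamczak. A note on the Hanson-Wright inequality for random vectors with
dependencies. \emph{Electron. Commun. Probab.}, 20(72):1--13, 2015.
arXiv:1409.8457.

\bibitem{AS}
R.~Adamczak and M.~Strzelecki. On the convex Poincar\'e inequality and weak
transportation inequalities. \emph{Bernoulli}, 25(1):341--374, 2019.
arXiv:1703.01765.

\bibitem{AlonSpencer}
N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth
edition, 2016.

\bibitem{AG}
M.~A. Arcones and E.~Gin\'e. On decoupling, series expansions, and tail
behavior of chaos processes. \emph{J. Theoret. Probab.}, 6(1):101--122, 1993.

\bibitem{BNT}
S.~G. Bobkov, P.~Nayar, and P.~Tetali. Concentration properties of restricted
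measures with applications to non-Lipschitz functions. In \emph{Geometric
Aspects of Functional Analysis}, Lecture Notes in Math. 2169. Springer, 2017.
arXiv:1506.06174.

\bibitem{HW}
D.~L. Hanson and F.~T. Wright. A bound on tail probabilities for quadratic
forms in independent random variables. \emph{Ann. Math. Statist.},
42:1079--1083, 1971.

\bibitem{KZ}
Y.~Klochkov and N.~Zhivotovskiy. Uniform Hanson-Wright type concentration
inequalities for unbounded entries via the entropy method. \emph{Electron. J.
Probab.}, 25, 2020. arXiv:1812.03548.

\bibitem{LT}
M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer,
1991.

\bibitem{Luczak}
T.~{\L}uczak. A note on the sharp concentration of the chromatic number of
random graphs. \emph{Combinatorica}, 11(3):295--297, 1991.

\bibitem{RV}
M.~Rudelson and R.~Vershynin. Hanson-Wright inequality and sub-gaussian
concentration. \emph{Electron. Commun. Probab.}, 18(82):1--9, 2013.

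\bibitem{Tal95}
M.~Talagrand. Concentration of measure and isoperimetric inequalities in
product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 81:73--205,
1995.

\bibitem{Tal96}
M.~Talagrand. New concentration inequalities in product spaces. \emph{Invent.
Math.}, 126(3):505--563, 1996.

\bibitem{VW}
V.~Vu and K.~Wang. Random weighted projections, random quadratic forms and
random eigenvectors. \emph{Random Structures Algorithms}, 47(4):792--821,
2015. arXiv:1306.3099.

\bibitem{Wright}
F.~T. Wright. A bound on tail probabilities for quadratic forms in independent
random variables whose distributions are not necessarily symmetric. \emph{Ann.
Probab.}, 1(6):1068--1070, 1973.

\bibitem{Ziemann}
I.~Ziemann. An elementary proof of the Hanson-Wright inequality.
arXiv:2509.00881, 2025.

\end{thebibliography}
\end{document}
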